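\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{chunk}[equation]{}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tors}{tors}

\newcommand{\mco}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
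\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\hd}{\hat{\delta}}
\newcommand{\pos}[1]{[\![{#1}]\!]}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{The Wiles defect as an order of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Wiles defect of a module is the order of vanishing, along the augmentation, of an ideal that is independent of the augmentation. The ideal cuts out the locus where the ring is not a complete intersection of the expected dimension or the module has no free summand of the expected rank. This yields sharp criteria for freeness when the defect is positive. It also yields a form of the numerical criterion of Wiles, Lenstra and Diamond that holds for every module and at every augmentation in its support, singular or not.
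\end{abstract}

\maketitle

\section{Introduction}

The numerical criterion of Wiles~\cite{W} and Lenstra~\cite{L} recognizes complete intersections by comparing two lengths attached to a point of a local ring, and Diamond~\cite{D} turned it into a test for freeness of modules. Brochard, Iyengar and Khare~\cite{BIK} refined both results in terms of one integer, the Wiles defect of~\cite{BKM1}. Iyengar, Khare and Manning~\cite{IKM} then extended their theorem to points of arbitrary codimension. In this paper we determine what the defect measures when it is not zero. The answer also shows how to remove the hypotheses of the criterion.

In number theory the ring is a Galois deformation ring, the module is a cohomology group on which it acts through a Hecke algebra, and the point comes from a newform. When the defect vanishes the two rings coincide. However, the defect is often positive, as happens for Shimura curves~\cite{BKM1,BKM2}, and then the criterion does not identify the two rings.

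Let $A$ be a local ring and $M$ a finitely generated $A$-module. We assume $A$ is a quotient of a regular local ring. Any noetherian local ring becomes one after completion, which affects neither the lengths below nor the conclusion of the criterion. An \emph{augmentation} is a surjection $\lambda\colon A\to\mco$ onto a discrete valuation ring, with uniformizer $\varpi$. We set
\[
\fp=\Ker\lambda\,,\qquad c=\dim A_\fp\,,\qquad \mu=\rank_\mco(M/\fp M)\,,
\]
and always assume $\mu\ge1$, that is, $M_\fp\neq0$. The \emph{order} of an ideal $\mathfrak a\subseteq A$ along $\lambda$ is $\ord_\lambda\mathfrak a=\length(\mco/\lambda(\mathfrak a))$, possibly infinite. We write $\tors U$ and $U^\tf$ for the torsion submodule and torsion-free quotient of an $\mco$-module $U$.

When $A_\fp$ is regular, the \emph{congruence module} of $M$ is defined in~\cite{IKM} to be
\[
\Psi_\lambda(M)=\Coker\bigl(\Ext^c_A(\mco,M)\lra\Ext^c_A(\mco,M/\fp M)^\tf\bigr)\,,
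\]
and, with $\Phi_\lambda=\tors(\fp/\fp^2)$, the \emph{Wiles defect} of $M$ is
\begin{equation}\label{eq:defect}
\delta_\lambda(M)=\mu\cdot\length\Phi_\lambda-\length\Psi_\lambda(M)\,.
\end{equation}
For $c=0$ and $\depth M\ge1$ these are the invariants of~\cite{BIK}. The main theorem of that paper, in the stronger form given in~\cite{IKM}, reads as follows. If $A_\fp$ is regular and $\depth M\ge c+1$, then $\delta_\lambda(M)\ge0$, with equality if and only if $A$ is a complete intersection and $M\cong A^\mu\oplus W$ with $W_\fp=0$.

Our first result replaces this inequality by a formula.

\begin{theorem}\label{intro:ideal}
For each integer $c$ with $0\le c<\dim A$ there are ideals $\fd_r(M)\subseteq A$, for $r\ge1$, constructed without reference to any augmentation, with these properties.
\begin{enumerate}[\quad\rm(1)]
\item A prime $\fq$ of $A$ does not contain $\fd_r(M)$ if and only if $A_\fq$ is a complete intersection of dimension $c+1-\dim A/\fq$ and $M_\fq$ has a free summand of rank $r$.
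\item If $\depth M\ge c+1$, then for every augmentation $\lambda$ such that $A_\fp$ is regular of dimension $c$ one has
\[
\delta_\lambda(M)=\ord_\lambda\fd_\mu(M)\,.
\]
\end{enumerate}
\end{theorem}

The criterion of \cite{BIK,IKM} is the case where $\fq$ is the maximal ideal. Our proof does not use it, nor the theorems of Wiles, Lenstra and Diamond.

The right-hand side of the formula makes sense with no hypotheses. So for any $\lambda$ and any $M$ we set
\[
\hd_\lambda(M)=\ord_\lambda\fd_\mu(M)\,,\qquad\text{with $c=\dim A_\fp$.}
\]

\begin{theorem}\label{intro:general}
The number $\hd_\lambda(M)$ depends only on $A$, $\lambda$ and $M$.
\begin{enumerate}[\quad\rm(1)]
\item It is finite if and only if $A_\fp$ is a complete intersection and $M_\fp$ is free. It is zero if and only if $A$ is a complete intersection and $M\cong A^\mu\oplus W$ with $W_\fp=0$.
\item If $A_\fp$ is regular and $M_\fp$ is free, then
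\[
\hd_\lambda(M)=\mu\cdot\length\Phi_\lambda-\psi_\lambda(M)\,,
\]
where the integer $\psi_\lambda(M)$ is unchanged on replacing $A$ by any quotient that acts on $M$, and equals $\length\Psi_\lambda(M)$ when $\depth M\ge c+1$.
\item If $\depth M\ge c+1$, then $\hd_\lambda(M)$ is the length of the cokernel of a product map in Koszul homology. For $c=0$ this cokernel is $M[\fp]/\Fitt_0(\fp)M$, where $M[\fp]$ is the submodule annihilated by $\fp$.
\end{enumerate}
\end{theorem}

Part (3) is made precise in Proposition~\ref{pr:koszul}. For $c=0$ it removes the assumption of~\cite{BIK} that $\fp/\fp^2$ has finite length. The formula in~\cite{BIK} that relates the defects of $M$ and $A$, and the criterion there for freeness over Gorenstein rings, also extend; see Proposition~\ref{pr:formula}. In low depth $\hd_\lambda$ can differ from $\delta_\lambda$. This is unavoidable, for then $\delta_\lambda$ need not be the order of any ideal and its vanishing does not imply that $M$ has a free summand; see~\ref{ch:lowdepth}.

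Here is what a positive defect implies. Under the hypotheses of \cite{BIK,IKM} the number $\delta$ below is the usual Wiles defect.

\begin{theorem}\label{intro:positive}
Assume $\delta=\hd_\lambda(M)$ is finite. Let $\lambda'\colon A\to\mco$ be an augmentation, with kernel $\fp'$, such that $\lambda'\equiv\lambda \pmod{\varpi^d}$.
\begin{enumerate}[\quad\rm(1)]
\item There is an element $a\in A$ with $\ord_\lambda(a)\le\delta/\mu$ such that $a\cdot\ann_AM=0$ and $A_\fq$ is a complete intersection whenever $a\notin\fq$.
\item If $d>\delta/\mu$, then $A_{\fp'}$ is a complete intersection of dimension $c$, and $M_{\fp'}$ has a free summand of rank at least $\mu-\delta/d$.
\item If $d>\delta$ and $M/\fp'M$ has rank $\mu$, then $\hd_{\lambda'}(M)=\delta$.
\item If $\delta<\mu$, then $A$ is a complete intersection and $M$ has a free summand of rank at least $\mu-\delta$.
\end{enumerate}
\end{theorem}

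The bounds are sharp; see~\ref{ch:sharp}. The ideals $\fd_r$ are constructed in Section~\ref{se:ideals} and compared with congruence modules in Section~\ref{se:congruence}. Theorem~\ref{intro:positive} is proved in Section~\ref{se:freeness}, where we also compute the Wiles defect of all generic determinantal rings. The case of maximal minors is due to Khan and Maithani~\cite{KM}. Section~\ref{se:complexes} gives a numerical criterion for complexes, and Section~\ref{se:base} one for coefficient rings of higher dimension.

Some of this has antecedents. When $M=A$ is Cohen--Macaulay, $\fd_1$ is generated by the ideals $\ann_C\Ker(C\to A)$, for complete intersections $C$ of the same dimension mapping onto $A$. Up to the choice of which $C$ are allowed, this is the lci-defect ideal of de Fernex and Docampo~\cite{dFD}. In that case Theorem~\ref{intro:ideal}(2) can be deduced from formulas involving a single such $C$, which go back to Venkatesh; see \cite[\S5]{BIK}, \cite{BKM2} and \cite[Theorem~3.5]{IKM2}. Our construction uses the comparison map familiar from linkage~\cite{PS}. Products in Koszul homology were used to detect complete intersections by Wiebe~\cite{Wie} and Bruns~\cite{Br}. Iyengar~\cite[\S3]{I} states Wiles' theorem in those terms, for $c=0$, $M=A$ and $A_\fp$ a field.

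\begin{chunk}
Suppose a deformation ring $R$ acts on $M$ through a Hecke algebra $\mathbb T$ that acts faithfully. By Theorem~\ref{intro:positive}(1), the kernel of $R\to\mathbb T$ is annihilated by an element of order at most $\delta/\mu$ along $\lambda$. So every $\mco$-point of $R$ that is congruent to $\lambda$ modulo $\varpi^d$, for some $d>\delta/\mu$, factors through $\mathbb T$. Thus an upper bound for the defect proves modularity in an explicit neighborhood of the newform. By part (3), sufficiently congruent newforms at which $M$ has the same rank have equal defects.
\end{chunk}

\section{Defect ideals}\label{se:ideals}

In this section $P$ is a commutative noetherian ring and $h\ge0$ is an integer.

\begin{chunk}\label{ch:pair}
A \emph{DG pair} over $P$ consists of a strictly graded-commutative DG $P$-algebra $F$ with $F_0=P$, and a DG $F$-module $G$. We require that $F_i$ and $G_i$ be finite free over $P$, and zero for $i<0$. Set
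\[
J=\partial(F_1)\,,\qquad A=\hh_0(F)=P/J\,,\qquad M=\hh_0(G)\,.
\]
The pair is \emph{resolving} if $F$ and $G$ have no homology in positive degrees. Every quotient $A$ of $P$ has such a resolution $F$, and given $F$, every finitely generated $A$-module has such a resolution $G$; see \cite[\S\S2.1--2.2]{Av}. Other pairs are needed only in Section~\ref{se:complexes}.

A \emph{cocycle} is a $P$-linear map $\xi\colon G_h\to P$ with $\xi\partial=0$. Given $u_1,\dots,u_h$ in $F_1$, we write $u$ for their product. For $r\ge1$ the \emph{defect ideal} $\fd_r(G)\subseteq A$ is generated by the classes of the determinants
\[
\det\bigl(\xi_i(ug_j)\bigr)_{1\le i,j\le r}\,,
\]
for all choices of $u_1,\dots,u_h\in F_1$, of cocycles $\xi_1,\dots,\xi_r$, and of $g_1,\dots,g_r\in G_0$.
\end{chunk}

Given $u_1,\dots,u_h$, let $K$ be the Koszul complex on the elements $f_i=\partial u_i$, with exterior generators $e_1,\dots,e_h$. Sending $e_i$ to $u_i$ defines a morphism of DG algebras $K\to F$, so $G$ is a DG $K$-module. The next lemma exploits the self-duality of $K$.

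\begin{lemma}\label{le:split}
For any cocycles $\xi_1,\dots,\xi_r$ and $g_1,\dots,g_r\in G_0$ there are morphisms of DG $K$-modules $K^r\to G\to K^r$ whose composition has matrix $(\xi_i(ug_j))$.
\end{lemma}

\begin{proof}
View $G$ as a right DG $K$-module by the usual sign rule, and set $e=e_1\cdots e_h$. The first morphism sends the $j$th basis element to $g_j$.

Let $\xi$ be a cocycle. The product $K_s\times K_{h-s}\to K_h=Pe$ is a perfect pairing. So there is a unique degree-preserving map $\rho\colon G\to K$ with
\[
\rho(g)\,b=\xi(gb)\,e\qquad\text{for $g\in G_s$ and $b\in K_{h-s}$.}
\]
It is $K$-linear, since $\rho(ga)b=\xi(gab)e=\rho(g)ab$. Now take $g\in G_s$ and $b\in K_{h-s+1}$. Apply the Leibniz rule to $\xi\partial(gb)=0$, and to $\rho(g)b\in K_{h+1}=0$. This gives
\[
\rho(\partial g)\,b=\xi((\partial g)b)\,e=-(-1)^s\xi(g\,\partial b)\,e=-(-1)^s\rho(g)\,\partial b=(\partial\rho(g))\,b\,.
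\]
Hence $\rho\partial=\partial\rho$. Finally $\rho(g_j)=\xi(ug_j)$ in $K_0=P$. The maps $\rho$ attached to $\xi_1,\dots,\xi_r$ are the components of the second morphism.
\end{proof}

\begin{proposition}\label{pr:unit}
Assume $P$ is local and $J\neq P$. Then $\fd_r(G)=A$ if and only if, for some $u_1,\dots,u_h$, the DG $K$-module $G$ has $K^r$ as a direct summand. In that case $J=(f_1,\dots,f_h)$ and $A^r$ is a direct summand of $M$.
\end{proposition}

\begin{proof}
If $\fd_r(G)=A$, one of the determinants is a unit, and Lemma~\ref{le:split} gives the summand. Conversely, given the summand, let $g_j$ be its $j$th basis element and $\xi_i$ the coefficient of $e$ in the $i$th projection. Then $(\xi_i(ug_j))$ is the identity matrix.

Passing to $\hh_0$ shows that $(P/(f_1,\dots,f_h))^r$ is a summand of $M$. Since $J$ annihilates $M$ and contains the $f_i$, it equals $(f_1,\dots,f_h)$.
\end{proof}

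\begin{chunk}\label{ch:intrinsic}
Suppose the pair is resolving. For $\bs f=f_1,\dots,f_h$ in $J$ and $m\in M$ there is a morphism of complexes $K\to M$ with $1\mapsto m$. It induces the first of the maps
\[
\Ext^h_P(M,P)\lra\hh^h(\Hom_P(K,P))=P/(\bs f)\lra A\,.
\]
We write $\langle\xi,m\rangle_{\bs f}$ for the image of $\xi$. This is $A$-bilinear in $\xi$ and $m$.

If $\partial u_i=f_i$ and $g\in G_0$ lifts $m$, then $b\mapsto bg$ lifts $K\to M$ to $G$. Therefore $\langle\xi,m\rangle_{\bs f}$ is the class of $\xi(ug)$. It follows that $\fd_r(G)$ depends only on $h$, $P\to A$ and $M$, and we denote it $\fd_r(M)$. Its formation commutes with localization, as one sees by clearing denominators in the $u_i$, $\xi_i$ and $g_j$.
\end{chunk}

\begin{theorem}\label{th:locus}
Let $\fq$ be a prime of $A$, and $\mathfrak Q$ its preimage in $P$. Then $\fd_r(M)\not\subseteq\fq$ if and only if $J_{\mathfrak Q}$ is generated by a regular sequence of length $h$ and $M_\fq$ has a free summand of rank $r$.
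\end{theorem}

\begin{proof}
We may assume $P$ is local with maximal ideal $\mathfrak Q$. If $\fd_r(M)=A$, Proposition~\ref{pr:unit} gives $J=(\bs f)$ and the free summand. It also embeds $\hh_1(K)$ in $\hh_1(G)=0$, so $\bs f$ is regular. For the converse, take $F=K$ and $G=K^r\oplus G'$, where $G'$ resolves a complement of the free summand, and apply Proposition~\ref{pr:unit}.
\end{proof}

Take $P$ regular local and $h=\dim P-c-1$. Then $J_{\mathfrak Q}$ is generated by a regular sequence of length $h$ exactly when $A_\fq$ is a complete intersection of dimension $\dim P_{\mathfrak Q}-h=c+1-\dim A/\fq$. This proves Theorem~\ref{intro:ideal}(1).

\section{Congruence modules}\label{se:congruence}

We now evaluate the defect ideals along an augmentation.

\begin{chunk}\label{ch:setup}
Let $P$ be a regular local ring of dimension $n+1$, let $(F,G)$ be a DG pair over it, and let $\lambda\colon A\to\mco$ be an augmentation. Write $k$ and $E$ for the residue field and fraction field of $\mco$. The kernel $\fP$ of $P\to\mco$ is generated by a regular sequence $\bs x=x_1,\dots,x_n$, so $V=\fP/\fP^2$ is free of rank $n$ over $\mco$.

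A bar denotes the functor $-\otimes_P\mco$. Since $J\subseteq\fP$, every element of $\bar F_1$ is a cycle. The rule $\bar u_1\mapsto\partial u_1+\fP^2$ defines a map
\[
\jmath\colon\hh_1(\bar F)\lra V\qquad\text{with}\quad\Coker\jmath=\fp/\fp^2\,.
\]
Set $\omega_G=\hh^h(\Hom_P(G,P))$ and
\[
L=(M/\fp M)^\tf=\hh_0(\bar G)^\tf\,,\qquad T=\hh_h(\bar G)\,,\qquad N=\Hom_P(\omega_G,\mco)\,.
\]
The $\mco$-modules $L$ and $N$ are free, and $L$ has rank $\mu$. Evaluating cocycles on cycles gives a map $\tau\colon T\to N$.
\end{chunk}

\begin{lemma}\label{le:tau}
If $\hh_i(G\otimes_Pk)=0$ for $i>h$, then $\tau$ is bijective. If $\hh_i(G\otimes_PE)=0$ for $i>h$, then $\tau\otimes E$ is bijective.
\end{lemma}

\begin{proof}
The map $\tau$ depends only on the homotopy type of the $P$-complex $G$. Under the first hypothesis we may replace $G$ by a minimal complex, and then $G_i=0$ for $i>h$. Now $\omega_G$ is the cokernel of the dual of $\partial\colon G_h\to G_{h-1}$. Applying $\Hom_P(-,\mco)$ identifies $N$ with the kernel of $\bar G_h\to\bar G_{h-1}$, which is $T$. For the second claim, argue in the same way over $P_\fP$.
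\end{proof}

\begin{lemma}\label{le:theta}
Assume $\hh_1(\bar F)$ has rank $h$. Choose $u_1,\dots,u_h\in F_1$ that give a basis of $\hh_1(\bar F)^\tf$, and define
\[
\theta\colon L\lra N\qquad\text{by}\quad\theta(m)=\tau(\bar u\,m)\,.
\]
Then $\theta(L)=\tau(\hh_1(\bar F)^h\cdot\hh_0(\bar G))$, and $\lambda(\fd_r(G))$ is the ideal of $r\times r$ minors of $\theta$.
\end{lemma}

\begin{proof}
The map is well defined because $N$ is torsion-free. For any $u'_1,\dots,u'_h\in F_1$ there is an $a\in\mco$ such that $\bar u'-a\bar u$ is torsion in $\hh_h(\bar F)$. This gives the first claim. It also shows that for every cocycle $\xi$ and $g\in G_0$, the image of $\xi(u'g)$ in $\mco$ is $a\cdot\theta(\bar g)(\xi)$. So the determinants formed with $u$ generate $\lambda(\fd_r(G))$. It remains to note that $G_0\to L$ and $\omega_G\to\Hom_\mco(N,\mco)$ are surjective.
\end{proof}

\begin{chunk}\label{ch:resolving}
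From here to the end of Section~\ref{se:freeness} the pair is resolving, and $h=n-c$ is the height of $J_\fP$. Thus $\hh_1(\bar F)=J/\fP J$, and this has rank $h$ if and only if $A_\fp$ is a complete intersection.

The module $M_\fp$ is minimally generated by $\mu$ elements. Theorem~\ref{th:locus} applied to $\fp$ therefore shows that $\hd_\lambda(M)$ is finite if and only if $A_\fp$ is a complete intersection and $M_\fp$ is free. Applied to the maximal ideal, it gives the rest of Theorem~\ref{intro:general}(1).

Suppose $\hd_\lambda(M)$ is finite. Then $M_\fp$ is resolved over $P_\fP$ by $\mu$ copies of a Koszul complex on $h$ elements. So $T$ has rank $\mu$, the map $\tau\otimes E$ is bijective, and Lemma~\ref{le:theta} gives
\begin{equation}\label{eq:coker}
\hd_\lambda(M)=\length\Coker\theta\,.
\end{equation}

If $\depth M\ge c+1$, then $M$ has projective dimension at most $h$ over $P$, by the Auslander--Buchsbaum formula. Hence $\tau$ is bijective. Moreover $\depth M_\fp\ge c$, so $M_\fp$ is free when $A_\fp$ is regular.

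Finally, let $K(\bs x)$ be the Koszul complex on $\bs x$. The quasi-isomorphisms
\[
\bar F\longleftarrow K(\bs x)\otimes_PF\lra K(\bs x)\otimes_PA
\]
and their analogues for $G$ identify $\hh(\bar F)$ and $\hh(\bar G)$ with the Koszul homologies $\hh(\bs x;A)$ and $\hh(\bs x;M)$, preserving products. Up to sign, $\jmath$ becomes the natural map $\hh_1(\bs x;A)\to\hh_1(\bs x;\mco)=V$.
\end{chunk}

The surjection $M\to L$ induces a map
\[
\sigma\colon T=\hh_h(\bs x;M)\lra\hh_h(\bs x;L)=\textstyle\bigwedge^hV\otimes_\mco L\,.
\]
When $A_\fp$ is regular and $M_\fp$ is free, we set
\[
\psi_\lambda(M)=\length(\tors\Coker\sigma)-\length\Coker\tau\,.
\]
This involves only the $P$-module $M$ and the map $P\to\mco$, since $h$ is the height of the annihilator of $M_\fP$. The next two results prove Theorem~\ref{intro:general}(2), and with it Theorem~\ref{intro:ideal}(2).

\begin{theorem}\label{th:numerical}
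If $A_\fp$ is regular and $M_\fp$ is free, then the image of $\sigma$ has rank $\mu$ and $\hd_\lambda(M)=\mu\cdot\length\Phi_\lambda-\psi_\lambda(M)$.
\end{theorem}

\begin{proof}
Set $\varphi=\length\Phi_\lambda$, and choose $u$ as in Lemma~\ref{le:theta}. Since $\fp/\fp^2$ has rank $c$, the image of $\jmath$ has rank $h$, and $\Phi_\lambda$ is the torsion in its cokernel. The Smith normal form of $\jmath$ thus shows that
\[
\jmath(\bar u_1)\wedge\dots\wedge\jmath(\bar u_h)=\varpi^\varphi v
\]
for some $v$ that is part of a basis of $\bigwedge^hV$.

Since $\sigma$ is compatible with products, $\sigma(\bar um)=\pm\varpi^\varphi v\otimes m$ for $m\in L$. As $T$ has rank $\mu$, it follows that $\sigma$ embeds $T^\tf$ with finite colength in the direct summand $v\otimes L$. Let $\kappa$ be the length of $T^\tf/\bar uL$. Then
\[
\mu\varphi=\kappa+\length(\tors\Coker\sigma)\,.
\]
The map $\tau$ embeds $T^\tf$ in $N$, so \eqref{eq:coker} gives
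\[
\hd_\lambda(M)=\kappa+\length\Coker\tau\,.
\]
Subtracting one equality from the other gives the result.
\end{proof}

\begin{proposition}\label{pr:compare}
If $A_\fp$ is regular and $\depth M\ge c+1$, then $\Psi_\lambda(M)$ is isomorphic to $\tors\Coker\sigma$, and $\psi_\lambda(M)=\length\Psi_\lambda(M)$.
\end{proposition}

\begin{proof}
As $\tau$ is bijective, it suffices to prove the first claim. The module $M/\fp M$ is the direct sum of $L$ and a torsion module, so it can be replaced by $L$ in the definition of $\Psi_\lambda(M)$. Restriction along $P\to A$ gives a commutative square
\[
\begin{array}{ccc}
\Ext^c_A(\mco,M)&\lra&\Ext^c_A(\mco,L)^\tf\\[2pt]
{\scriptstyle\alpha}\big\downarrow&&\big\downarrow{\scriptstyle\beta}\\[2pt]
\Ext^c_P(\mco,M)&\lra&\Ext^c_P(\mco,L)\,.
\end{array}
\]
By the self-duality of $K(\bs x)$, the lower map is $\sigma$.

The map $\alpha$ is bijective. Indeed, $\hh_i(\bs x;M)=0$ for $i>h$, so $\fp$ contains an $M$-regular sequence $\bs y$ of length $c$. Connecting homomorphisms identify the source and target of $\alpha$, compatibly, with $\Hom_A(\mco,M/\bs yM)$.

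We claim that $\beta$ is injective, with image a direct summand of rank $\mu$. It is enough to prove the corresponding statement for $L=\mco$. Write $(-)^*$ for the $\mco$-dual. Restriction is a map of algebras
\[
\Ext_A(\mco,\mco)\lra\Ext_P(\mco,\mco)=\textstyle\bigwedge V^*\,.
\]
In degree one it is the inclusion $(\fp/\fp^2)^*\subseteq V^*$, of a direct summand of rank $c$. So its image in degree $c$ contains $\bigwedge^c(\fp/\fp^2)^*$, a direct summand of rank one. But $\Ext^c_A(\mco,\mco)$ has rank one, because $A_\fp$ is regular of dimension $c$. The claim follows.

The image of $\beta$ contains that of $\sigma$, which has rank $\mu$. It is therefore the saturation of the image of $\sigma$, and $\Psi_\lambda(M)\cong\tors\Coker\sigma$.
\end{proof}

The following description of the defect needs no hypothesis on $A_\fp$.

\begin{proposition}\label{pr:koszul}
If $\depth M\ge c+1$, then
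\[
\hd_\lambda(M)=\length\frac{\hh_{n-c}(\bs x;M)}{\hh_1(\bs x;A)^{n-c}\cdot\hh_0(\bs x;M)}\,.
\]
When $c=0$ the module on the right is $M[\fp]/\Fitt_0(\fp)M$.
\end{proposition}

\begin{proof}
Call the module on the right $U$. Since $\tau$ is bijective, the equality follows from \eqref{eq:coker} and Lemma~\ref{le:theta} when $\hd_\lambda(M)$ is finite. So it suffices to show that $\hd_\lambda(M)$ is finite when $U$ has finite length.

A nonzero finitely generated $A_\fp$-module $X$ has depth at most $c$. Its projective dimension over $P_\fP$ is thus at least $h$, and $\Tor^P_h(X,E)\ne0$. In particular $\nu=\rank T$ is positive. As $U$ is torsion, some product $\bar u\,\bar g$ is nonzero in $T\cong N$, so $\fd_1(M)\not\subseteq\fp$. By Theorem~\ref{th:locus} the ring $A_\fp$ is a complete intersection.

Now Lemma~\ref{le:theta} applies and $\theta$ has rank $\nu$, so $\fd_\nu(M)\not\subseteq\fp$. Hence $M_\fp\cong A_\fp^\nu\oplus X$. Counting dimensions gives $\Tor^P_h(X,E)=0$, so $X=0$. Thus $\hd_\lambda(M)$ is finite.

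For the last claim, $\hh_n(\bs x;M)=M[\fp]$, and a product of $n$ cycles of degree one is the determinant of the corresponding relations on $\bs x$.
\end{proof}

\begin{chunk}\label{ch:independence}
To finish the proof of Theorem~\ref{intro:general} we check that $\hd_\lambda(M)$ is independent of $P$. We may assume it is finite. By \eqref{eq:coker} it is unchanged by completion. Two complete presentations of $A$ are dominated by a third, obtained by presenting their fiber product over $A$. So it suffices to compare $P$ with a regular local ring $P'$ such that $P=P'/yP'$.

The kernel of $J'/\fP'J'\to J/\fP J$ is generated by $y$. This element spans a free direct summand, since it does so in $\fP'/\fP'^2$. Hence if $\bs f$ gives a basis of $(J/\fP J)^\tf$ and $\bs f'$ lifts it, then $y,\bs f'$ gives a basis of $(J'/\fP'J')^\tf$. The Koszul complex on $y,\bs f'$ over $P'$ is quasi-isomorphic to the one on $\bs f$ over $P$. There is also an isomorphism $\Ext^h_P(-,P)\cong\Ext^{h+1}_{P'}(-,P')$, natural on complexes of $P$-modules. Together these identify the pairings $\langle-,-\rangle_{\bs f}$ and $\langle-,-\rangle_{y,\bs f'}$ up to a unit. Now apply Lemma~\ref{le:theta}.
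\end{chunk}

The last item of this section shows that Theorem~\ref{intro:ideal}(2) needs the hypothesis on depth, whichever ideal is used.

\begin{chunk}\label{ch:lowdepth}
Let $A=\mco\pos{x}/(x(x-\varpi))$ and $M=A/(\varpi x)\oplus A/(x-\varpi)$. Let $\lambda$ and $\lambda'$ send $x$ to $0$ and to $\varpi$. At both points $c=0$, $\mu=1$, and $\Phi$ has length one.

At $\lambda$ the image of $M[\fp]$ in $L$ is $\varpi L$, so $\delta_\lambda(M)=0$. At $\lambda'$ the corresponding map is onto, so $\delta_{\lambda'}(M)=1$. An ideal of order zero along $\lambda$ is the unit ideal, so no ideal has these two orders. Also $M$ has no free summand, by the Krull--Schmidt theorem over the completion.
\end{chunk}

\section{Criteria for freeness}\label{se:freeness}

We keep the notation of~\ref{ch:resolving}. First we compare the defects of $M$ and $A$.

\begin{proposition}\label{pr:formula}
Assume $\hd_\lambda(M)$ is finite. Then $\hd_\lambda(M)=\mu\cdot\hd_\lambda(A)+\varepsilon$ for an integer $\varepsilon\ge0$, described in the proof. When $A$ is Gorenstein, $\varepsilon=0$ if and only if $M\cong A^\mu\oplus W$ with $W_\fp=0$.
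\end{proposition}

\begin{proof}
Set $\omega=\Ext^h_P(A,P)$. As $A_\fp$ is a complete intersection, $\Hom_A(\omega,\mco)$ has rank one. Let $\pi$ be a generator; it is surjective. Each $m\in M$ defines a map $A\to M$, and hence a map $m^*\colon\Ext^h_P(M,P)\to\omega$. Let $\varepsilon$ be the least valuation of a $\mu\times\mu$ determinant $\det(\pi(m_j^*\xi_i))$.

By~\ref{ch:intrinsic} one has $\langle\xi,m\rangle_{\bs f}=\langle m^*\xi,1\rangle_{\bs f}$. Write $\lambda\langle-,1\rangle_{\bs f}=a_{\bs f}\,\pi$ with $a_{\bs f}\in\mco$. The $a_{\bs f}$ generate $\lambda(\fd_1(A))$, and the elements $a_{\bs f}^\mu\det(\pi(m_j^*\xi_i))$ generate $\lambda(\fd_\mu(M))$. This gives the formula.

If $A$ is Gorenstein, then $h$ is the grade of $J$ and $\omega\cong A$. The functor $\Ext^h_P(-,P)$ is then left exact on finitely generated $A$-modules. So sending $\xi$ to $m\mapsto m^*\xi$ identifies $\Ext^h_P(M,P)$ with $\Hom_A(M,A)$, and $\pi$ is a unit multiple of $\lambda$. Thus $\varepsilon=0$ exactly when there are maps $A^\mu\to M\to A^\mu$ with invertible composition.
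\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:positive}]
Choose $u$ as in Lemma~\ref{le:theta}, and set $f_i=\partial u_i$. Let $\Theta$ be the matrix $(\langle\xi_i,m_j\rangle_{\bs f})$ over $A$, where the $\xi_i$ generate $\Ext^h_P(M,P)$ and the $m_j$ generate $M$. Its $r\times r$ minors lie in $\fd_r(M)$. The nonzero elementary divisors of $\lambda(\Theta)$ are those of $\theta$. Their valuations $s_1\le\dots\le s_\mu$ add up to $\delta$, by \eqref{eq:coker}.

(1) Some entry $a$ of $\Theta$ has order $s_1\le\delta/\mu$. It annihilates $\ann_AM$ because the pairing is $A$-linear in $M$. Since $a\in\fd_1(M)$, Theorem~\ref{th:locus} gives the rest.

(2) Let $r$ be the number of $s_i$ that are less than $d$. Then $\delta\ge(\mu-r)d$, so $r\ge\mu-\delta/d>0$. The matrices $\lambda(\Theta)$ and $\lambda'(\Theta)$ agree modulo $\varpi^d$, so they have the same number of elementary divisors of valuation less than $d$. Hence $\lambda'(\Theta)$ has rank at least $r$, and $\fd_r(M)\not\subseteq\fp'$. Apply Theorem~\ref{intro:ideal}(1).

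(3) By (2) the prime $\fp'$ has height $c$, so both defects are orders of the same ideal $\fd_\mu(M)$. Its images under $\lambda$ and $\lambda'$ agree modulo $\varpi^d$, and the first is $(\varpi^\delta)$. Since $d>\delta$, so is the second.

(4) The number $r$ of $s_i$ equal to zero is at least $\mu-\delta>0$, and $\fd_r(M)=A$. Apply Theorem~\ref{th:locus}.
\end{proof}

\subsection*{Determinantal rings}
Since the defect ideal is independent of the augmentation, it inherits any grading on the ring. Sometimes this determines its orders.

\begin{proposition}\label{pr:det}
Let $X$ be a generic $a\times b$ matrix, with $1\le t<a\le b$, and let $R=\mco[X]/I_{t+1}(X)$. Let $\lambda\colon R\to\mco$ be given by a matrix $Y$ of rank $t$, and let $A$ be the localization of $R$ at the maximal ideal containing $\Ker\lambda$. Then
\[
\delta_\lambda(A)=(a-t)(b-t-1)\cdot\length(\mco/I_t(Y))\,.
\]
\end{proposition}

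\begin{proof}
The ring $R$ is Cohen--Macaulay and flat over $\mco$, of codimension $h=(a-t)(b-t)$ in $P=\mco[X]$. It is smooth over $\mco$ where $X$ has rank $t$; see \cite[\S7.3]{BH}. So $\delta_\lambda(A)$ is the order of $\fd_1(R)$ along $\lambda$. Set $\nu=(a-t)(b-t-1)$, and grade $P$ by $\mathbb Z^b$, using the degree in each column.

Let $\omega=\Ext^h_P(R,P)$. Up to a shift, $\omega/\varpi\omega$ is the canonical module of $R/\varpi R$. It is isomorphic to the $(b-a)$th power of the ideal of $t$-minors of the first $t$ columns \cite[Theorem~7.3.6]{BH}. The $a$-invariant of $R/\varpi R$ is $-bt$, by \cite[Corollaries~1.5 and~1.6]{BH2}, so the least total degree in $\omega/\varpi\omega$ is $-b(a-t)$.

The generators of that power of an ideal share one multidegree. The module of homomorphisms from it to $\omega/\varpi\omega$ is graded and free of rank one, so there is a homogeneous isomorphism between them. Thus $\omega$ is generated in a single multidegree. By symmetry among the columns, this is $-(a-t)$ in each column.

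Take $F=G$ multigraded, with a basis of $F_1$ mapping to the $(t+1)$-minors. A minor has degree at most one in each column. Hence $\fd_1(R)$ is generated by homogeneous elements of degree at most $h-(a-t)=\nu$ in each column, and of total degree $h(t+1)-b(a-t)=t\nu$.

Specialize $X$ to the diagonal matrix with entries $y_1,\dots,y_t,0,\dots,0$. By the degree bounds, each of these generators becomes an $\mco$-multiple of $(y_1\cdots y_t)^\nu$. One of the multipliers is a unit, by Theorem~\ref{th:locus} applied at the point $y_1=\dots=y_t=1$ of the closed fiber. Row and column operations are automorphisms of $R$, so we may assume $Y$ is diagonal. The formula follows.
\end{proof}

\begin{chunk}\label{ch:sharp}
The bounds in Theorem~\ref{intro:positive} are attained under the hypotheses of \cite{BIK,IKM}. For $0\le r\le\mu$ and $d\ge1$ take
\[
A=\mco\pos{x,y_1,\dots,y_c}/(x(x-\varpi^d))\qquad\text{and}\qquad M=A^r\oplus(A/xA)^{\mu-r}\,.
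\]
Let $\lambda$ send all variables to $0$, and let $\lambda'$ differ from it only by $x\mapsto\varpi^d$. Then $\Phi_\lambda$ has length $d$, and $\Psi_\lambda(A/xA)=0$ by Proposition~\ref{pr:compare}. So $\delta_\lambda(M)=(\mu-r)d$, while $M$ has rank $r$ at $\lambda'$. This shows that (2) is sharp, and so is (4), on taking $d=1$. For $r=0$ the annihilator of $\ann_AM$ is $(x-\varpi^d)$, so (1) is sharp.

For (3), take $a=2$, $b=3$, $t=1$ in Proposition~\ref{pr:det}, and $Y$ with $I_1(Y)=(\varpi^\delta)$ and $\delta\ge1$. The points $Y$ and $\varpi Y$ are congruent modulo $\varpi^\delta$, and their defects are $\delta$ and $\delta+1$.
\end{chunk}

\section{Complexes}\label{se:complexes}

In the situations studied by Galatius and Venkatesh~\cite{GV}, the module is replaced by a complex of length $\ell$ and the ring by a derived ring. The introduction to~\cite{IKM} notes the difficulty of stating Diamond's criterion for complexes, and avoids it by patching. Taking $h=n+\ell$, which amounts to codimension $c=-\ell$, gives such a statement.

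\begin{chunk}\label{ch:complex}
Let $(F,G)$ be a DG pair over $P=\mco\pos{x_1,\dots,x_n}$ with $J\subseteq\fP=(\bs x)$. We use the notation of~\ref{ch:setup}, with $h=n+\ell$ and $\mu\ge1$. Assume:
\begin{enumerate}[\quad\rm(a)]
\item $\fp/\fp^2$ has finite length, so that $A_\fp=E$;
\item $\hh_i(G/\varpi G)=0$ for $i>\ell$;
\item $\hh_1(F)_\fp$ has dimension $\ell$, and multiplication gives an isomorphism
\[
\textstyle\bigwedge^\ell\hh_1(F)_\fp\otimes_E\hh_0(G)_\fp\cong\hh_\ell(G)_\fp\,.
\]
\end{enumerate}

By (a) there are $v_i\in(F_1)_\fP$ with $\partial v_i=x_i$. Let $\epsilon_1,\dots,\epsilon_n$ be the exterior generators of $K(\bs x)$, and set $z_i=v_i-\epsilon_i$. These are cycles, and $K(\bs x)\otimes_PF_\fP$ is the exterior algebra on them over $F_\fP$. Hence
\[
\hh_1(\bar F)\otimes E=\hh_1(F)_\fp\oplus Ez_1\oplus\dots\oplus Ez_n\,.
\]
The map $\jmath$ kills the first summand and sends $z_i$ to $x_i$. So $D=(\Ker\jmath)^\tf$ is a lattice in $\hh_1(F)_\fp$.

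By (b) and Nakayama's lemma, $\hh_i(G)=0$ for $i>\ell$, and $\hh_\ell(G)$ has no $\varpi$-torsion. Thus $\hh_\ell(G)_\fp$ contains the two lattices $(\bigwedge^\ell D)\cdot L$ and $\hh_\ell(G)[\fp]$. Let $\psi_\lambda(G)\in\mathbb Z$ be the length of the first minus the length of the second, both taken modulo their intersection. When $\ell=0$ this is the length of $\Psi_\lambda(M)$.
\end{chunk}

\begin{theorem}\label{th:complex}
In this setting $\psi_\lambda(G)\le\mu\cdot\length(\fp/\fp^2)$. Equality holds if and only if there are $u_1,\dots,u_{n+\ell}\in F_1$ such that $K^\mu$ is a direct summand of the DG $K$-module $G$, where $K$ is the Koszul complex on the $\partial u_i$. In that case $J$ is generated by the $\partial u_i$, and $\hh_0(G)\cong A^\mu\oplus W$ with $W_\fp=0$.
\end{theorem}

\begin{proof}
The complex $G\otimes_Pk$ is quasi-isomorphic to $K(\bs x)\otimes_PG/\varpi G$. By (b) it has no homology in degrees above $h$, so $\tau$ is bijective.

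Adjoining the $\epsilon_i$ one at a time, the long exact sequences of Koszul homology give an isomorphism
\[
T=\hh_{n+\ell}(K(\bs x)\otimes_PG)\cong\hh_\ell(G)[\fp]\,.
\]
Up to sign it takes a cycle to its coefficient of $\epsilon_1\cdots\epsilon_n$. So after localizing at $\fP$ it sends $z_1\cdots z_n\,y$ to $\pm y$, for $y\in\hh_\ell(G)_\fp$.

By~\ref{ch:complex} the module $\hh_1(\bar F)$ has rank $h$. A basis of its torsion-free quotient is given by a basis $d_1,\dots,d_\ell$ of $D$ together with lifts of a basis of the image of $\jmath$. That image has colength $\varphi=\length(\fp/\fp^2)$ in $V$. The product of this basis is therefore a unit multiple of $\varpi^\varphi z_1\cdots z_nd_1\cdots d_\ell$. So $\theta(L)$ corresponds to $\varpi^\varphi(\bigwedge^\ell D)\cdot L$, and Lemma~\ref{le:theta} yields
\[
\ord_\lambda\fd_\mu(G)=\length\Coker\theta=\mu\varphi-\psi_\lambda(G)\,.
\]
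The theorem now follows from Proposition~\ref{pr:unit}.
\end{proof}

In particular, equality forces $\hh_0(F)$ to act faithfully on $\hh_0(G)$. We do not claim that $K\to F$ is a quasi-isomorphism.

\section{Other coefficient rings}\label{se:base}

Let $\Lambda$ be a complete noetherian local domain with fraction field $Q$. Let $A=P/J$, where $P=\Lambda\pos{x_1,\dots,x_n}$ and $J\subseteq(\bs x)$, and let $\lambda\colon A\to\Lambda$ be the map with kernel $\fp=(\bs x)A$. Assume $\fp/\fp^2$ is torsion over $\Lambda$, so that $A_\fp=Q$. When $\dim\Lambda\ge2$ the literal analogue of Wiles' criterion fails.

\begin{chunk}\label{ch:counter}
Let $\Lambda=k\pos{s,t}$ and $A=\Lambda\pos{x,y}/(x^2-sx,\ y^2-ty,\ xy)$. This ring is free over $\Lambda$ with basis $1,x,y$. One has $\fp/\fp^2\cong\Lambda/(s)\oplus\Lambda/(t)$, and $A[\fp]$ is generated by $st-tx-sy$. Thus $\Fitt_0(\fp/\fp^2)=(st)=\lambda(A[\fp])$. Yet $A/(s,t)=k[x,y]/(x,y)^2$, so $A$ is not a complete intersection.
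\end{chunk}

The defect ideals supply the right invariant. Let $M$ be an $A$-module that is finitely generated over $\Lambda$. The finite-dimensional space $M\otimes_\Lambda Q$ has $M_\fp$ as an $A$-linear direct summand; let $e$ be the projector onto it. Let $\fc_r(M)\subseteq Q$ be the $\Lambda$-submodule generated by the $r\times r$ determinants $\det(\xi_i(em_j))$, for $\xi_i\in\Hom_\Lambda(M,\Lambda)$ and $m_j\in M$.

\begin{theorem}\label{th:base}
For $r\ge1$ one has $\Fitt_0(\fp/\fp^2)^r\cdot\fc_r(M)\subseteq\Lambda$. Equality holds if and only if $J$ is generated by a regular sequence of length $n$ and $M$ has a free summand of rank $r$.
\end{theorem}

\begin{proof}
Take $h=n$. By the Cayley--Hamilton theorem there are distinguished polynomials $g_i(x_i)$, with no constant term, that annihilate $M$. They form a regular sequence in $P$. The ring $B=P/(g_1,\dots,g_n)$ is finite free over $\Lambda$, and $\Hom_\Lambda(B,\Lambda)\cong B$. So there are natural isomorphisms
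\[
\Ext^n_P(-,P)\cong\Hom_B(-,B)\cong\Hom_\Lambda(-,\Lambda)
\]
on $B$-modules. Both $M$ and $\Lambda=P/(\bs x)$ are $B$-modules.

Given $f_1,\dots,f_n$ in $J$, write $f_i=\sum a_{ij}x_j$ and set $\Delta_{\bs f}=\det(a_{ij})$. The elements $\lambda(\Delta_{\bs f})$ generate $\Fitt_0(\fp/\fp^2)$. Dualizing the comparison map $K(\bs f)\to K(\bs x)$ gives a morphism $K(\bs x)\to K(\bs f)$ that is $\pm\Delta_{\bs f}$ in degree $0$ and $\pm1$ in degree $n$. Its composition with the morphism $K(\bs f)\to M$ defined by $m$ represents the map $\Lambda\to M$ with $1\mapsto\pm\Delta_{\bs f}m$. Hence, up to a unit of $\Lambda$ independent of $\xi$ and $m$,
\[
\lambda\langle\xi,m\rangle_{\bs f}=\xi(\Delta_{\bs f}m)=\lambda(\Delta_{\bs f})\,\xi(em)\,.
\]
The second equality holds because $\Delta_{\bs f}m$ lies in $M[\fp]$. Therefore
\[
\lambda(\fd_r(M))=\sum_{\bs f}\lambda(\Delta_{\bs f})^r\,\fc_r(M)\subseteq\Fitt_0(\fp/\fp^2)^r\cdot\fc_r(M)\,.
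\]
For $r=1$ this inclusion is an equality. Since $\fc_r(M)\subseteq\fc_1(M)^r$, the inclusion in the theorem follows, and it is an equality if $\fd_r(M)=A$.

Conversely, if it is an equality, then $\Fitt_0(\fp/\fp^2)$ is invertible, and hence generated by a single $\lambda(\Delta_{\bs f})$. Then $\lambda(\fd_r(M))=\Lambda$, so $\fd_r(M)=A$. Now apply Theorem~\ref{th:locus}.
\end{proof}

When $r=1$ and $M$ is a quotient ring of $A$ that is flat over $\Lambda$, this is a form of the criterion of de Smit, Rubin and Schoof~\cite{dSRS}. In~\ref{ch:counter} one has $e=1-x/s-y/t$, so $\Fitt_0(\fp/\fp^2)\cdot\fc_1(A)=(s,t)$. The defect there is concentrated in codimension two, which is why comparing the two principal ideals does not detect it.

\end{document}
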